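\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[A short proof of moderate deviations in Hilbert space]{A short proof of the moderate deviation principle for bounded stationary sequences in a Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dede's functional Moderate Deviation Principle for bounded, possibly non-adapted, stationary sequences in a Hilbert space. It rests on one stopping time and a second order Taylor expansion. No martingale is constructed, and the only limit theorem quoted is the finite-dimensional G\"artner--Ellis theorem. The proof also shows that the two summability conditions of the original theorem can be replaced by a bound $o(\sqrt n)$.
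\end{abstract}
\maketitle

\section{Introduction}
Throughout, $\HH$ is a real separable Hilbert space with inner product $\la\cdot,\cdot\ra$, norm $|\cdot|$ and an orthonormal basis $(e_l)$. The space $C_\HH([0,1])$ of continuous paths carries the norm $\|h\|_C=\sup_t|h(t)|$. For a random variable $Y$, we write $\|Y\|_\infty$ for the essential supremum of $|Y|$.

Let $T$ be an invertible, bimeasurable, measure-preserving map of a probability space $(\Omega,\mathcal A,\PP)$, and let $\FF_0\subseteq\mathcal A$ be a $\sigma$-field with $\FF_0\subseteq T^{-1}\FF_0$. Conditional expectation and probability given $\FF_k=T^{-k}\FF_0$ are denoted by $\EE_k$ and $\PP_k$. Given a centered $\HH$-valued variable $X_0$, which need not be $\FF_0$-measurable, put $X_i=X_0\circ T^i$ and
\[
S_n=\sum_{i=1}^nX_i,\qquad Z_n(t)=\frac{S_{[nt]}+(nt-[nt])X_{[nt]+1}}{\sqrt n},\quad t\in[0,1].
\]
Random elements $\zeta_n$ of a metric space satisfy the Moderate Deviation Principle (MDP) with speed $a_n\to0$ and good rate function $J$ if the sets $\{J\le\alpha\}$, $\alpha<\infty$, are compact and, for $G$ open and $F$ closed,
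\begin{align*}
\liminf_{n\to\infty}a_n\log\PP(\sqrt{a_n}\,\zeta_n\in G)&\ge-\inf_GJ,\\
\limsup_{n\to\infty}a_n\log\PP(\sqrt{a_n}\,\zeta_n\in F)&\le-\inf_FJ.
\end{align*}
Dependence and lack of adaptedness are measured together by
\[
u_n=\|\EE_0S_n\|_\infty+\|S_n-\EE_nS_n\|_\infty .
\]
The following is the main theorem of Dede \cite[Theorem 2.4]{dede}. The real adapted case is due to Dedecker, Merlev\`ede, Peligrad and Utev \cite{dmpu}.

\begin{thm}\label{thm:dede}
Suppose that $\|X_0\|_\infty<\infty$, that
\begin{equation}\label{eq:MW}
\sum_{n\ge1}n^{-3/2}u_n<\infty,
\end{equation}
and that, for some nonnegative self-adjoint operator $Q$ of finite trace,
\begin{gather}
\big\|n^{-1}\EE_0\big(\la S_n,e_k\ra\la S_n,e_l\ra\big)-\la Qe_k,e_l\ra\big\|_\infty\to0\quad\text{for all }k,l,\label{eq:cov}\\
\big\|n^{-1}\EE_0|S_n|^2-\operatorname{Tr}Q\big\|_\infty\to0.\label{eq:trace}
\end{gather}
Let $a_n>0$ satisfy $a_n\to0$ and $na_n\to\infty$. Then $Z_n$ satisfies the MDP in $C_\HH([0,1])$ with speed $a_n$ and good rate function $I$, where
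\[
I(h)=\int_0^1\Lambda^*(h'(t))\,dt,\qquad \Lambda^*(x)=\sup_{y\in\HH}\Big(\la y,x\ra-\frac12\la Qy,y\ra\Big),
\]
if $h(t)=\int_0^th'(s)\,ds$ for a Bochner integrable $h'$, and $I(h)=\infty$ otherwise.
\end{thm}

The proof in \cite{dede}, like that in \cite{dmpu}, builds a martingale from blocks of length $o(\sqrt{na_n})$. The martingale is handled by Puhalskii's theorem \cite{puhalskii}, which is first extended to $\HH$ using an inequality of Pinelis \cite{pinelis}. The errors made on the blocks are too numerous to be added up, so they must be shown to cancel. This takes a Hoeffding inequality, proved by two dyadic inductions modelled on Peligrad, Utev and Wu \cite{puw}. The later treatments known to us keep this ingredient. Cuny \cite{cuny} gives a pathwise form of the dyadic argument in Banach spaces. Fan \cite{fan} recovers the MDP for real adapted sums from the inequality of \cite{puw} and Cram\'er-type expansions for martingales.

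Our aim is to prove Theorem \ref{thm:dede} without any of these tools. We use much longer blocks, of length $m\approx\eps^2na_n$. There are only about $1/(\eps^2a_n)$ of them, so errors of size $o(\sqrt m)$ add up to $o(\sqrt{n/a_n})$, which is negligible. No cancellation is needed. On a single block, the Laplace transform is evaluated at a point of order $\eps/\sqrt m$, where Taylor's formula determines it from the first two conditional moments. All that remains is to bound one conditional exponential moment of $S_m/\sqrt m$, and a stopping time does this. The same bound reduces the problem to finite dimension, both in time and in space.

The ingredients are classical. The stopping argument is that of the John--Nirenberg inequality \cite{jn}, combined with Ottaviani's estimate for maxima. For adapted processes it appears in Stroock and Varadhan \cite{sv}, Geiss \cite{geiss} and L\^e \cite{le}; our Theorem \ref{thm:exp} is a discrete, non-adapted analogue of a bound in \cite[Section 3]{le}. Taylor expansion of the Laplace transform and polygonal approximation are the usual devices for independent summands \cite[Sections 3.7 and 5.1]{dz}. Projecting onto finitely many coordinates, and conditioning a block on the $\sigma$-field at its end, are also done in \cite{dede}. Our contribution is the observation that, on blocks of length $\eps^2na_n$, these devices suffice.

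The results are stated in Section 2. Section 3 illustrates the weaker hypothesis and is not needed for Theorem \ref{thm:dede}. The proofs are in Section 4, and two standard properties of $I$ are checked in the Appendix.

\section{Main Results}
\begin{nota}
We put $S_0=0$, $S_n^*=\max_{1\le k\le n}|S_k|$ for $n\ge1$, and $S_n^*=0$ for $n\le0$. Relations between random variables hold almost surely. Since $\EE_k(Y\circ T^k)=(\EE_0Y)\circ T^k$, a deterministic bound on $\EE_0Y$ is also a bound on $\EE_k(Y\circ T^k)$. We use this without further mention.
\end{nota}

\subsection{An exponential inequality}
\begin{thm}\label{thm:exp}
Let $m\ge1$ be an integer and let $K>0$. Suppose that, for $1\le k\le m$,
\[
|X_0|\le K,\qquad|S_k-\EE_kS_k|\le K,\qquad\PP_0(|S_k|>K)\le\frac1{16}.
\]
Then, for every $n\ge1$,
\begin{equation}\label{eq:exp}
\EE_0\exp\Big(\frac{S_n^*}{8K}\Big)\le\exp\Big(1+\frac nm\Big).
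\end{equation}
\end{thm}

\subsection{The Moderate Deviation Principle}
\begin{thm}\label{thm:mdp}
Theorem \ref{thm:dede} remains true when \eqref{eq:MW} is replaced by
\begin{equation}\label{eq:small}
u_n=o(\sqrt n).
\end{equation}
\end{thm}
Condition \eqref{eq:MW} implies \eqref{eq:small}, as we check in Section \ref{sec:dede}. Thus Theorem \ref{thm:mdp} contains Theorem \ref{thm:dede}.

\section{Applications}
\subsection{$\phi$-mixing sequences}
Let
\[
\phi(p)=\sup\big\{\|\PP_0(A)-\PP(A)\|_\infty:\ A\in\sigma(X_i,\,i\ge p)\big\}.
\]
Gao \cite{gao} obtained the MDP for bounded real variables when $\sum\phi(p)<\infty$. The criteria of \cite{dmpu,dede} involve weaker coefficients, but still ask for a rate of decay. When the covariance of $S_n/\sqrt n$ is known to converge, no rate is needed.

\begin{prop}\label{prop:phi}
Let $X_0$ be bounded, centered and $\FF_0$-measurable. Suppose that $\phi(p)\to0$, and that \eqref{eq:cov} and \eqref{eq:trace} hold with $\EE$ in place of $\EE_0$. Then the conclusion of Theorem \ref{thm:dede} holds.
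\end{prop}

\subsection{A linear process}
The following example shows that the hypotheses of Theorem \ref{thm:mdp} are strictly weaker than those of Theorem \ref{thm:dede}. (Its MDP also follows from a different criterion, \cite[Theorem 3]{dmpu}.) Let $(\theta_i)$ be independent symmetric signs, let $\FF_0=\sigma(\theta_i,\,i\le0)$, and let $X_k=\sum_{i\ge2}b_i\theta_{k-i}$ with $b_i=1/(i^{3/2}\log i)$. Then $u_n=\sum_ib_i\min(i,n)$ is of exact order $\sqrt n/\log n$, so \eqref{eq:small} holds and \eqref{eq:MW} fails. Moreover
\[
\EE_0S_n^2=(\EE_0S_n)^2+\sum_{j<n}\Big(\sum_{2\le i\le j}b_i\Big)^2,
\]
so \eqref{eq:cov} and \eqref{eq:trace} hold with $Q=(\sum_ib_i)^2$.

\section{Proofs}
\subsection{Proof of Theorem \ref{thm:exp}}
Let $\tau$ be the first $k\in\{1,\dots,m-1\}$ with $|\EE_kS_k|>3K$, and let $\tau=m$ if there is none. This is a stopping time. For $k<\tau$ we have $|S_k|\le4K$, hence $S_\tau^*\le5K$.

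If $\tau=k<m$, then $|S_k|>2K$, so that $|S_m|>K$ or $|S_{m-k}|\circ T^k>K$. Conditioning the latter event on $\FF_k$ gives
\[
\PP_0(\tau<m)\le\frac1{16}+\frac1{16}\sum_{k<m}\PP_0(\tau=k)\le\frac18 .
\]
Therefore $\EE_0e^{-\tau/m}\le\frac18+\frac1e<\frac12$.

We prove \eqref{eq:exp} by induction on $n$. It is trivial for $-m\le n\le0$. For $n\ge1$, we have $S_n^*\le5K+S^*_{n-k}\circ T^k$ on $\{\tau=k\}$. Conditioning on $\FF_k$ and using the induction hypothesis,
\[
\EE_0e^{S_n^*/(8K)}\le e^{5/8}\sum_{k=1}^m\PP_0(\tau=k)\,e^{1+(n-k)/m}
=e^{5/8}\,e^{1+n/m}\,\EE_0e^{-\tau/m}.
\]
Since $e^{5/8}<2$, this is at most $e^{1+n/m}$.\qed

\subsection{Reduction to finite dimension}
In Sections 4.2--4.4 the hypotheses of Theorem \ref{thm:mdp} are in force. We shall use the fact that $b_k=o(k^\gamma)$, with $\gamma>0$, implies $\max_{k\le m}|b_k|=o(m^\gamma)$.

First, for every $y\in\HH$,
\begin{equation}\label{eq:var}
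\big\|\EE_0\la y,S_n\ra^2-n\la Qy,y\ra\big\|_\infty=o(n).
\end{equation}
For finite linear combinations of the $e_l$, this follows from \eqref{eq:cov}. It extends to $\HH$ by density, because $|\la y,S_n\ra^2-\la z,S_n\ra^2|\le|y-z|\,|y+z|\,|S_n|^2$ and $\|\EE_0|S_n|^2\|_\infty=O(n)$ by \eqref{eq:trace}.

\begin{nota}
Choose an orthonormal basis $(f_l)$ with $Qf_l=q_lf_l$. For $d\ge0$, let $P^d$ be the orthogonal projection onto the span of $\{f_l:l\le d\}$ and let $R^d=\mathrm{Id}-P^d$. In particular $R^0=\mathrm{Id}$. Put
\[
c_d=32\Big(2^{-d}+\sum_{l>d}q_l\Big)^{1/2}.
\]
Since $\operatorname{Tr}Q<\infty$, we have $c_d\to0$. For $d\ge1$ and $h\in C_\HH([0,1])$, let $\pi_dh$ be the path that equals $P^dh$ at the points $j/d$, $0\le j\le d$, and is affine in between. Then $\|h-\pi_dh\|_C\to0$, because $h$ is uniformly continuous and has compact range. Finally, put $W_n=\sqrt{a_n}\,Z_n$ and $n_j=[nj/d]$.
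\end{nota}

\begin{lem}\label{lem:block}
Fix $d\ge0$. For all large $m$ and all $N\ge1$,
\[
\EE_0\exp\Big(\frac{\max_{k\le N}|R^dS_k|}{c_d\sqrt m}\Big)\le\exp\Big(1+\frac Nm\Big).
\]
\end{lem}
\begin{proof}
By \eqref{eq:trace} and \eqref{eq:var}, $k^{-1}\EE_0|R^dS_k|^2\to\sum_{l>d}q_l$ in $\mathbf L^\infty$. Let $K=c_d\sqrt m/8$. For large $m$ and all $k\le m$ we thus have $\EE_0|R^dS_k|^2\le K^2/16$, and also $u_k\le K$ and $|X_0|\le K$. By Chebyshev's inequality, Theorem \ref{thm:exp} applies to the sequence $(R^dX_i)$.
\end{proof}

\begin{prop}\label{prop:approx}
For every $\delta>0$,
\[
\rho(d,\delta):=\limsup_{n\to\infty}a_n\log\PP\big(\|W_n-\pi_dW_n\|_C>\delta\big)\longrightarrow-\infty\quad\text{as }d\to\infty .
\]
\end{prop}
\begin{proof}
Let $p=[n/d]+2$. On $[j/d,(j+1)/d]$, the path $\sqrt n\,Z_n$ stays in the closed ball of center $S_{n_j}$ and radius $S_p^*\circ T^{n_j}$, and so does its chord. Hence
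\[
\|W_n-\pi_dW_n\|_C\le\sqrt{\frac{a_n}n}\,\Big(\max_{k\le n}|R^dS_k|+2\max_{0\le j<d}S_p^*\circ T^{n_j}\Big).
\]
Apply Markov's inequality and Lemma \ref{lem:block}, first to $R^d$ with $N=n$ and $m=[na_n]$, then to $R^0$ with $N=p$ and $m=[na_n/d]$. In both cases $m\to\infty$ and $a_nN/m\to1$, so
\begin{align*}
\limsup_{n\to\infty}a_n\log\PP\Big(\sqrt{\frac{a_n}n}\max_{k\le n}|R^dS_k|>\frac\delta2\Big)&\le1-\frac{\delta}{2c_d},\\
\limsup_{n\to\infty}a_n\log\PP\Big(\sqrt{\frac{a_n}n}\,S_p^*>\frac\delta4\Big)&\le1-\frac{\delta\sqrt d}{4c_0}.
\end{align*}
By a union bound over $d+1$ events, $\rho(d,\delta)$ is at most the larger of the two right-hand sides. Both tend to $-\infty$.
\end{proof}

\subsection{MDP in finite dimension}
We use the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{dz} in the following form. \emph{Let $\zeta_n$ be random vectors in a finite-dimensional Euclidean space and let $a_n\to0$. If
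\[
L(y)=\lim_{n\to\infty}a_n\log\EE\exp\big(\la y,\zeta_n\ra/\sqrt{a_n}\big)
\]
exists for all $y$, and $L$ is finite and differentiable everywhere, then $\zeta_n$ satisfies the MDP with speed $a_n$ and good rate function $L^*(x)=\sup_y(\la y,x\ra-L(y))$.}

Let $V_d=\{\pi_dh:\ h\in C_\HH([0,1]),\ h(0)=0\}$. The increments $\Delta_jh=h(j/d)-h((j-1)/d)$, $1\le j\le d$, identify $V_d$ with $(P^d\HH)^d$.

\begin{prop}\label{prop:finite}
For each $d\ge1$, the sequence $\pi_dZ_n$ satisfies the MDP in $V_d$, with speed $a_n$ and rate function the restriction of $I$ to $V_d$.
\end{prop}
\begin{proof}
Fix $y_1,\dots,y_d\in P^d\HH$ and put $\lambda=(na_n)^{-1/2}$, so that $\lambda\to0$. We shall show that
\begin{equation}\label{eq:laplace}
\lim_{n\to\infty}a_n\log\EE\exp\Big(\lambda\sum_{j=1}^d\la y_j,S_{n_j}-S_{n_{j-1}}\ra\Big)=\frac1{2d}\sum_{j=1}^d\la Qy_j,y_j\ra .
\end{equation}
This suffices. Indeed, $|Z_n(j/d)/\sqrt{a_n}-\lambda S_{n_j}|\le\lambda\|X_0\|_\infty$, so \eqref{eq:laplace} is the function $L$ associated with $\zeta_n=\pi_dZ_n$. For $x\in P^d\HH$, the supremum defining $\Lambda^*(x)$ may be restricted to $y\in P^d\HH$, since $\la QP^dy,P^dy\ra\le\la Qy,y\ra$. Hence $L^*(h)=d^{-1}\sum_j\Lambda^*(d\,\Delta_jh)=I(h)$ for $h\in V_d$.

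\smallskip
\emph{One block.} Put $c=c_0\max_j|y_j|$. Fix a small $\eps>0$ with $c\eps\le1$, and let $m=[\eps^2na_n]$. Then $m\to\infty$ and $\lambda\sqrt m\le\eps$. Below, $n$ is large (depending on $\eps$), and the constants in $O(\cdot)$ are deterministic and independent of $\eps$, $n$ and $k$. For $y\in\{y_1,\dots,y_d\}$ and $1\le k\le m$, set
\[
\xi=\lambda\la y,S_k\ra,\qquad\tilde\xi=\EE_k\xi,\qquad v=\tfrac12\lambda^2k\la Qy,y\ra=O(\eps^2).
\]
By \eqref{eq:small} and \eqref{eq:var}, the three quantities
\[
\|\EE_0\xi\|_\infty,\qquad\|\xi-\tilde\xi\|_\infty,\qquad\|\tfrac12\EE_0\xi^2-v\|_\infty
\]
tend to $0$ as $n\to\infty$, uniformly in $k\le m$. So we may assume that they are at most $\eps^3$.

Next, $|\xi|\le c\eps\eta$ with $\eta=S_m^*/(c_0\sqrt m)$, and $\EE_0e^\eta\le e^2$ by Lemma \ref{lem:block}. Therefore
\[
\EE_0\big|e^\xi-1-\xi-\tfrac12\xi^2\big|\le\EE_0\sum_{r\ge3}\frac{(c\eps\eta)^r}{r!}\le(c\eps)^3e^2 .
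\]
It follows that $\EE_0e^\xi=1+v+O(\eps^3)$. As $\eps$ is small, $v=O(\eps^2)$ and $|\xi-\tilde\xi|\le\eps^3$, we get
\begin{equation}\label{eq:oneblock}
\EE_0e^{\tilde\xi}=\exp\big(v+O(\eps^3)\big).
\end{equation}

\smallskip
\emph{All blocks.} Cut each interval $(n_{j-1},n_j]$ into consecutive blocks of length $m$, the last one possibly shorter. There are at most $n/m+d$ blocks in all. A block $(i,i+k]\subseteq(n_{j-1},n_j]$ contributes $\xi\circ T^i$, with $y=y_j$, to the exponent in \eqref{eq:laplace}. Replace this contribution by the $\FF_{i+k}$-measurable variable $\tilde\xi\circ T^i$, at a cost of at most $\eps^3$. Now remove the blocks one at a time, starting from the last, by conditioning on $\FF_i$ and using \eqref{eq:oneblock}. The logarithm in \eqref{eq:laplace} then equals
\[
\frac{\lambda^2}2\sum_{j=1}^d(n_j-n_{j-1})\la Qy_j,y_j\ra+O\Big(\eps^3\Big(\frac nm+d\Big)\Big).
\]
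Multiply by $a_n$ and let $n\to\infty$. Since $a_n\lambda^2=1/n$, the first term tends to the right-hand side of \eqref{eq:laplace}. Since $a_n(n/m+d)\to\eps^{-2}$, the second term is eventually $O(\eps)$. Letting $\eps\to0$ proves \eqref{eq:laplace}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mdp}}
The level sets of $I$ are compact by Lemma \ref{lem:rate}. Let $F$ be closed, and let $F^\delta$ be its closed $\delta$-neighborhood. If $W_n\in F$, then $\pi_dW_n\in F^\delta$ or $\|W_n-\pi_dW_n\|_C>\delta$. By Proposition \ref{prop:finite},
\[
\limsup_{n\to\infty}a_n\log\PP(W_n\in F)\le\max\Big\{-\inf_{F^\delta}I,\ \rho(d,\delta)\Big\}.
\]
Let $d\to\infty$, using Proposition \ref{prop:approx}, and then let $\delta\to0$. A level set of $I$ that misses $F$ is at positive distance from $F$, so $\inf_{F^\delta}I\to\inf_FI$. This gives the upper bound.

Let $G$ be open, and let $h\in G$ with $I(h)<\infty$. Choose $\delta>0$ such that $G$ contains the open ball of center $h$ and radius $3\delta$. Then choose $d$ with $\|h-\pi_dh\|_C<\delta$ and $\rho(d,\delta)<-I(h)$. We have
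\[
\PP(W_n\in G)\ge\PP\big(\|\pi_dW_n-\pi_dh\|_C<\delta\big)-\PP\big(\|W_n-\pi_dW_n\|_C>\delta\big).
\]
By Proposition \ref{prop:finite} and the inequality $I(\pi_dh)\le I(h)$ of Lemma \ref{lem:rate}, the first term on the right is at least $\exp(-(I(h)+o(1))/a_n)$. By the choice of $d$, the second is negligible in comparison. Hence $\liminf_na_n\log\PP(W_n\in G)\ge-I(h)$, which gives the lower bound.\qed

\subsection{Proof of Theorem \ref{thm:dede}}\label{sec:dede}
It remains to see that \eqref{eq:MW} implies \eqref{eq:small}. This is noted in \cite{dede}; here is a proof. The identities
\begin{align*}
\EE_0S_{k+l}&=\EE_0S_k+\EE_0\big((\EE_0S_l)\circ T^k\big),\\
S_{k+l}-\EE_{k+l}S_{k+l}&=(\mathrm{Id}-\EE_{k+l})(S_k-\EE_kS_k)+(S_l-\EE_lS_l)\circ T^k
\end{align*}
give $u_{k+l}\le2u_k+u_l$. Summing over $k,l\ge1$ with $k+l=n$, we obtain $(n-1)u_n\le3\sum_{k<n}u_k$. The right-hand side is $o(n^{3/2})$ by \eqref{eq:MW} and Kronecker's lemma.\qed

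\subsection{Proof of Proposition \ref{prop:phi}}
Put $b=\|X_0\|_\infty$, and take $B>0$ with $\EE|S_k|^2\le B^2k$ for all $k$. Note that $|S_k-S_k\circ T^p|\le2pb$. Choose $p$ with $\phi(p)\le1/32$. For large $m$ and all $k\le m$,
\[
\PP_0\big(|S_k|>7B\sqrt m\big)\le\PP_0\big(|S_k\circ T^p|>6B\sqrt m\big)\le\frac1{32}+\frac1{36}<\frac1{16}.
\]
With $Y_m=S_m/\sqrt m$, Theorem \ref{thm:exp} gives, for large $m$,
\begin{equation}\label{eq:ui}
\EE_0\exp\big(|Y_m|/(56B)\big)\le e^2 .
\end{equation}
The same shift shows that, for every $p\ge1$ and every bounded Lipschitz function $g:\HH\to\mathbb R$,
\begin{equation}\label{eq:lip}
\|\EE_0g(Y_m)-\EE g(Y_m)\|_\infty\le2\phi(p)\sup|g|+2pb\operatorname{Lip}(g)/\sqrt m .
\end{equation}
Let $\psi(x)$ be one of $|x|^2$, $\la x,e_k\ra\la x,e_l\ra$, or $\la x,y\ra$ with $|y|\le1$. Let $g$ be the composition of $\psi$ with the metric projection onto the ball $\{|x|\le M\}$, where $M\ge1$. Then $\sup|g|\le M^2$, $\operatorname{Lip}(g)\le2M$ and $|\psi(x)-g(x)|\le2|x|^3/M$. By \eqref{eq:ui}, $\|\EE_0|\psi(Y_m)-g(Y_m)|\,\|_\infty=O(1/M)$, uniformly in $\psi$ and in large $m$. Combine this with \eqref{eq:lip}, and let $m$, $p$ and $M$ tend to infinity in this order. We get $\|\EE_0\psi(Y_m)-\EE\psi(Y_m)\|_\infty\to0$, uniformly in $\psi$. The three choices of $\psi$ give \eqref{eq:trace}, \eqref{eq:cov} and \eqref{eq:small}, so Theorem \ref{thm:mdp} applies.\qed

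\section{Appendix}
\begin{lem}\label{lem:rate}
We have $I(\pi_dh)\le I(h)$ for all $d\ge1$ and $h\in C_\HH([0,1])$, and the level sets of $I$ are compact.
\end{lem}
\begin{proof}
Maximizing coordinate by coordinate gives
\begin{equation}\label{eq:rate}
\Lambda^*(x)=\frac12\sum_l\frac{\la x,f_l\ra^2}{q_l},
\end{equation}
where $0/0=0$ and $s/0=\infty$ for $s>0$. In particular $\Lambda^*(P^dx)\le\Lambda^*(x)$. If $I(h)<\infty$, Jensen's inequality on each interval $[(j-1)/d,j/d]$ then yields $I(\pi_dh)\le d^{-1}\sum_j\Lambda^*(d\,\Delta_jh)\le I(h)$.

Let $\alpha\ge0$. By \eqref{eq:rate}, the set $\{I\le\alpha\}$ is the image of the ball $\{g:\int_0^1|g|^2\le2\alpha\}$ of $\mathbf L^2_\HH([0,1])$ under the bounded operator $(Ag)(t)=Q^{1/2}\int_0^tg(s)\,ds$. Indeed, $\Lambda^*(Q^{1/2}z)\le|z|^2/2$, and if $I(h)\le\alpha$ then $g=\sum_{q_l>0}q_l^{-1/2}\la h',f_l\ra f_l$ lies in the ball and satisfies $Ag=h$. The paths in this image are uniformly $\frac12$-H\"older. They take their values in a fixed compact set, because $Q^{1/2}$ is compact. By the Arzel\`a--Ascoli theorem, the image is relatively compact. It is closed because the ball is weakly compact and $A$ is weakly continuous.
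\end{proof}

\end{document}
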